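\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\tr}{{\rm tr}}
\newcommand{\g}{\mathfrak{g}}
\begin{document}

\begin{center}
{\Large\bf Limiting Mass Spectrum and Massless States of\\[2mm]
Supersymmetric Yang-Mills Theories\\[2mm] in $1+1$ Dimensions}\\[6mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The discretized light-cone supercharge of $(1,1)$ supersymmetric
Yang-Mills theory is studied analytically at arbitrary resolution $K$.
At large $N$, approximate mass eigenstates are built from a free fermion
chain, and their error is bounded without truncating the Fock space.
We prove that the lightest massive state obeys
$M^2<\frac{163}{162}\,9\pi^2/K$ in units of $g^2N/\pi$.
We also prove that the spectrum fills the half line as $K\to\infty$:
an interval of width $O(K^{-1/6})$ around any $M^2>0$ contains at least
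$\exp[(\gamma-o(1))(KM^2)^{1/3}]$ states, where $\gamma\simeq0.654$.
For every simple gauge group we obtain a product formula for an index
of the supercharge. For rank $r$ it forces at least
$\exp[(\pi-o(1))\sqrt{rK}]$ states to be exactly massless.
\end{abstract}

\section{Introduction}

Gauge theories in $1+1$ dimensions are among the few strongly coupled
field theories whose bound states can be examined in detail.
With quarks in the fundamental representation, the large $N$ spectrum
follows from a single integral equation \cite{tH}.
Adjoint matter, which supersymmetry requires, allows any number of
constituents to mix. Most of what is known then comes from discretized
light-cone quantization \cite{PB,DK}. The total momentum is divided into
$K$ units, a finite matrix is diagonalized, and the result is
extrapolated in $K$.

Matsumura, Sakai and Sakai made this method exactly supersymmetric by
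discretizing the supercharge \cite{MSS}. They diagonalized it for the
large $N$ $(1,1)$ Yang-Mills theory with $K\le8$. The accumulated number
of states rose quickly with the mass, and at low mass it appeared to
converge in $K$. They also observed $K-1$ massless bosons and as many
massless fermions.

Later work has refined this picture. Antonuccio, Lunin and Pinsky found
that lighter and longer states keep appearing as $K$ grows \cite{ALP}.
They asked whether these states accumulate at zero mass, and suggested
that they might give rise to a continuous spectrum.
Hiller, Harada, Pinsky, Salwen and Trittmann fitted the lightest nonzero
mass at higher resolution by
\begin{equation}
M^2_{\rm gap}\simeq-0.0004+\frac{88.85}{K}-\frac{10.1}{K^2}+\cdots
\label{fit}
\end{equation}
in units of $g^2N/\pi$, and proposed a toy model in which new levels keep
appearing between the old ones \cite{HHPST}. The number of states with
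$M^2\le100$ has been followed up to $K=17$, where it could be fitted by
either linear or exponential growth in $K$ \cite{HPPS}.
On the analytic side, a few massless states are known explicitly
\cite{ALP0}, and the number of massless states at $N=\infty$ has been
bounded from below by comparing the dimensions of symmetry sectors
\cite{HHPS,HHPST}.

Two problems remain after these studies. First, the evidence on the
massive spectrum at large $K$ is an extrapolation from matrices whose
size grows roughly as $3^K$. We know of no proof that the gap closes, no
explanation of the coefficient in eq.(\ref{fit}), and no determination of
the limit of the spectrum. Second, the counting of massless states relies
on a basis of single traces. It does not apply at finite $N$, where
products of traces are linearly dependent, or to other gauge groups.

In this paper we address both problems for arbitrary $K$.
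At large $N$ we consider states in which each constituent carries one
unit of momentum. On them the mass matrix is a free fermion Hamiltonian
plus a term which leads out of the subspace. The main step is to
evaluate the norm of this second term, which turns out to be small.
We obtain an upper bound on the gap whose coefficient is
$\frac{163}{162}\,9\pi^2\simeq89.37$, or $0.6\%$ above that of
eq.(\ref{fit}). We show that every $M^2\ge0$ is a limit of eigenvalues,
and that the number of states in any interval of masses grows faster than
every power of $K$. The convergence suggested in ref.\cite{MSS} and the
linear growth allowed in ref.\cite{HPPS} are therefore both excluded.
For any simple gauge group we evaluate an index in closed form, and so
bound the number of massless states at finite $N$.
As in the papers above, zero modes are omitted throughout.

Some of our tools come from other problems. Long traces have been treated
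as chains in string bit models \cite{BT} and in four dimensional
${\cal N}=4$ theory \cite{BMN}. The free fermion chain which we meet is
the one known from the $su(1|1)$ sector of that theory \cite{CHMS,St}.
There the sector is closed, whereas here it is not.
Our index argument extends the sector counting of refs.\cite{HHPS,HHPST},
and its evaluation uses a theorem of Fishel, Grojnowski and Teleman
\cite{FGT}.

In sect.~2 we recall the discretized supercharges. The approximate
eigenstates are constructed in sect.~3, and the index is evaluated in
sect.~4. In sect.~5 we derive the results on the spectrum and compare
them with earlier calculations. Appendix A contains the algebra of the
lowest vertices, Appendix B counts the free fermion states, and
Appendix C treats a deformation of the supercharge.

\section{Discretized Supercharges in $1+1$ Dimensions}

In the light-cone gauge the dynamical fields are a scalar and one
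component of a Majorana spinor, both in the adjoint representation.
They are taken to be periodic in $x^-$ with period $2L$. Their modes have
momenta $\pi n/L$ with $n=1,2,\ldots$, and we fix $P^+=\pi K/L$.
Physical states are the color singlets of the Fock space.

Let $A^\dagger(n)$ and $B^\dagger(n)$ be the $N\times N$ matrices of
canonically normalized bosonic and fermionic creation operators. We set
\begin{equation}
a_n=A^\dagger(n)/\sqrt N,\qquad b_n=B^\dagger(n)/\sqrt N ,
\end{equation}
and regard states as polynomials in these matrices. The supercharges
given in sect.~3 of ref.\cite{MSS} can be written as
\begin{equation}
Q_1=2^{1/4}i\sqrt{\frac{\pi}{L}}\;s,\qquad
Q_2=-i\,\frac{2^{-1/4}g\sqrt{NL}}{\pi}\,(D-D^\dagger).
\end{equation}
Here $s$ and $D$ are odd derivations, that is, they obey the Leibniz rule
with a minus sign for each fermion passed. They are defined by
\begin{align}
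s\,a_k&=\sqrt k\,b_k,\qquad s\,b_k=-\sqrt k\,a_k, \label{s}\\
D\,a_k&=\sum_{n+l=k}\frac{k+n}{2l\sqrt{nk}}\,(a_nb_l-b_la_n),\label{Da}\\
D\,b_k&=-\sum_{n+l=k}\left[\frac{l-n}{2k\sqrt{nl}}\,a_na_l
+\Bigl(\frac1n+\frac1l-\frac1k\Bigr)b_nb_l\right],\label{Db}
\end{align}
where $n,l\ge1$. Thus $D$ splits one constituent into two, and $D^\dagger$
joins two into one. The right-hand sides of eqs.(\ref{Da}) and (\ref{Db})
are sums of graded commutators, so they define $D$ for any gauge group
up to normalization.

The Hamiltonian is $P^-=Q_2^2/\sqrt2$. In units of $g^2N/\pi$, which we
use from now on, the mass matrix $2P^+P^-$ is
\begin{equation}
\hat M^2=-K(D-D^\dagger)^2
=K\left(DD^\dagger+D^\dagger D-D^2-D^{\dagger2}\right)\ge0 .
\label{mass}
\end{equation}
Since $s^2=-K$ and $\{Q_1,Q_2\}=0$ \cite{MSS}, every level contains equally
many bosons and fermions.

In the limit $N\to\infty$ at fixed $K$, the single traces form an
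invariant subspace. For a word $w$ in the letters $a_n,b_n$ we write
$|w\rangle=\tr[w]\,|0\rangle$. Let $(\ ,\ )$ be the inner product in which
the words are orthonormal. Let $\tau$ move the last letter of a word to
the front, with the sign required by Fermi statistics. For words of $m$
letters the planar contractions give
\begin{equation}
\langle w|w'\rangle=\sum_{j=0}^{m-1}(w,\tau^jw').
\label{inner}
\end{equation}
The operator $D$ maps single traces to single traces. The large $N$ mass
matrix is eq.(\ref{mass}), with the adjoint taken in the inner product
(\ref{inner}). Traces of one letter are annihilated by $D$ and $D^\dagger$.
They are absent for $SU(N)$, but may be kept in intermediate steps without
affecting anything.

\section{Free Fermion Representation of Mass Matrix}

In this section $N=\infty$ and $K\ge3$. Let ${\cal H}_j$ be spanned by the
traces with $K-j$ letters, so that $D$ maps ${\cal H}_j$ to ${\cal H}_{j-1}$.
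States of ${\cal H}_0$ contain only the letters $a\equiv a_1$ and
$b\equiv b_1$, for which $Da=Db=0$. Hence
\begin{equation}
\hat M^2|v\rangle=K\,DD^\dagger|v\rangle-K\,D^{\dagger2}|v\rangle,
\qquad |v\rangle\in{\cal H}_0 .
\label{onH0}
\end{equation}
The first term lies in ${\cal H}_0$ and the second in ${\cal H}_2$.
To evaluate them we need only
\begin{align}
Da_2&=\frac{3}{2\sqrt2}(ab-ba), & Db_2&=-\frac32\,bb,\label{D2}\\
D^2a_3&=\frac{\sqrt3}{8}(abb-bba), &
D^2b_3&=-\frac18(aab-2aba+baa).\label{D3}
\end{align}
The first line is eqs.(\ref{Da}) and (\ref{Db}) for $k=2$. The second is
derived in Appendix A.

We assign to $|v\rangle\in{\cal H}_0$ the wave function
$\psi_v=K^{-1/2}\sum_w w\,\langle w|v\rangle$, where the sum runs over the
$2^K$ words in $a$ and $b$. By eq.(\ref{inner}), this is an isometry of
${\cal H}_0$ onto the wave functions with $\tau\psi=\psi$.

Consider the traces $|xw\rangle$, where $x$ is $a_k$ or $b_k$ with $k>1$,
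and $w$ is a word of length $K-k$ in $a$ and $b$. They are orthonormal,
because $x$ marks a starting point in the trace. For $k=2$ they span
${\cal H}_1$. For $k=3$ their orthogonal complement in ${\cal H}_2$ is
spanned by traces with two letters of momentum 2. Those traces are
annihilated by $D^2$, since $D^2$ is a derivation which vanishes on all
letters of momentum 1 or 2. The only components of $D^\dagger|v\rangle$
and $D^{\dagger2}|v\rangle$ are therefore
\begin{equation}
\langle xw|(D^{\dagger})^{k-1}|v\rangle
=\sqrt K\,\bigl((D^{k-1}x)w,\psi_v\bigr),\qquad k=2,3 .
\end{equation}
Summing over $x$ and $w$, we obtain
\begin{equation}
\langle v'|DD^\dagger|v\rangle=K(\psi_{v'},h_2\psi_v),\qquad
\|D^{\dagger2}v\|^2=K(\psi_v,h_3\psi_v),
\label{forms}
\end{equation}
where $h_k=\sum_{x=a_k,b_k}|D^{k-1}x)(D^{k-1}x|$ acts on the first $k$ letters.

Let us introduce fermions $f_1,\ldots,f_K$ on a ring. We identify the word
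having $b$ at the positions $j_1<\cdots<j_m$ with
$f^\dagger_{j_1}\cdots f^\dagger_{j_m}\Omega$, where $\Omega=a^K$ is the
empty state. Then $\tau\Omega=\Omega$ and
$\tau f_j\tau^{-1}=f_{j+1}$, with $f_{K+1}=f_1$.

By eq.(\ref{D2}), $h_2$ is $9/4$ times the projector on the span of $ab-ba$
and $bb$. These are the two states in which the mode $(f_1-f_2)/\sqrt2$
is occupied, so that
\begin{equation}
h_2=\frac98\,(f_1-f_2)^\dagger(f_1-f_2).
\end{equation}
The two vectors in eq.(\ref{D3}) are orthogonal, and each has squared norm
$3/32$. To describe them we use the orthonormal modes
\begin{equation}
u_0=\frac{f_1+f_2+f_3}{\sqrt3},\qquad u_1=\frac{f_1-f_3}{\sqrt2},\qquad
u_2=\frac{f_1-2f_2+f_3}{\sqrt6}.
\end{equation}
The vector $aab-2aba+baa$ is created by a multiple of $u_2^\dagger$.
The vector $abb-bba$ is created by $f_2^\dagger(f_1^\dagger+f_3^\dagger)$,
which is a multiple of $u_0^\dagger u_2^\dagger$. These are the two states
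with $u_2$ occupied and $u_1$ empty. Therefore
\begin{equation}
h_3=\frac3{32}\,u_2^\dagger u_2\,(1-u_1^\dagger u_1)
\le\frac3{32}\,u_2^\dagger u_2 .
\label{h3}
\end{equation}
Since $u_2$ is a second difference, slowly varying wave functions couple
only weakly to ${\cal H}_2$.

We now pass to the plane waves
$\tilde f_n^\dagger=K^{-1/2}\sum_je^{2\pi inj/K}f_j^\dagger$.
An orthonormal basis $|\Lambda\rangle$ of ${\cal H}_0$ is given by
\begin{equation}
\psi_\Lambda=\prod_{n\in\Lambda}\tilde f_n^\dagger\,\Omega,\qquad
\Lambda\subset\{0,1,\ldots,K-1\},\qquad
\sum_{n\in\Lambda}n\equiv0\pmod K ,
\label{Lambda}
\end{equation}
where the last condition expresses $\tau=1$. Between such wave functions
$Kh_2$ can be replaced by
$\sum_j\tau^jh_2\tau^{-j}
=\frac92\sum_n\sin^2(\pi n/K)\,\tilde f_n^\dagger\tilde f_n$.
Thus $|\Lambda\rangle$ is an eigenvector of $KDD^\dagger$ with the eigenvalue
\begin{equation}
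M_\Lambda^2=\sum_{n\in\Lambda}\mu_n,\qquad
\mu_n=\frac{9K}{2}\sin^2\frac{\pi n}{K}.
\label{MLambda}
\end{equation}
The expectation values in $\psi_\Lambda$ which enter eq.(\ref{h3}) are
\begin{equation}
\langle u_2^\dagger u_2\rangle=\frac{8}{3K}\sum_{n\in\Lambda}\sin^4\frac{\pi n}K,
\qquad
\langle u_1^\dagger u_1\rangle=\frac{2}{K}\sum_{n\in\Lambda}\sin^2\frac{2\pi n}K .
\end{equation}
Combining eqs.(\ref{onH0}), (\ref{forms}) and (\ref{h3}), we find
$\langle\Lambda|\hat M^2|\Lambda\rangle=M_\Lambda^2$ and
\begin{equation}
\sigma_\Lambda^2\equiv\bigl\|(\hat M^2-M_\Lambda^2)|\Lambda\rangle\bigr\|^2
=K^3\langle h_3\rangle\le\frac1{81}\sum_{n\in\Lambda}\mu_n^2 .
\label{variance}
\end{equation}
Here $\hat M^2$ is the mass matrix on all single traces, so
eq.(\ref{variance}) involves no truncation.

Suppose that $\Lambda$ is invariant under $n\to-n$ mod $K$. Then
$\langle u_2^\dagger u_1\rangle=0$, since its summand is proportional to the
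odd function $\sin^2(\pi n/K)\sin(2\pi n/K)$. In this case Wick's theorem
gives the exact value
\begin{equation}
\sigma_\Lambda^2=\frac1{81}
\Bigl(1-\frac2K\sum_{n\in\Lambda}\sin^2\frac{2\pi n}{K}\Bigr)
\sum_{n\in\Lambda}\mu_n^2 .
\label{exactvar}
\end{equation}

\section{Index of Supercharge at Finite $N$}

In this section $G$ is any compact connected simple group, with Lie
algebra $\g$ and rank $r$, and all singlet states are included.
The invariant polynomials on $\g$ are freely generated by
$\Phi_1,\ldots,\Phi_r$, of degrees $d_1=2,d_2,\ldots,d_r$. For $SU(N)$ the
degrees are $2,3,\ldots,N$. We write $\Phi_i$ also for the corresponding
symmetric multilinear form.

Let $\theta$ be the Chevalley involution, an automorphism of $\g$ of order
two which equals $-1$ on a Cartan subalgebra. Let $T$ act as $-\theta$ on
the color index of each constituent. For $SU(N)$ it transposes the
matrices $a_n$ and $b_n$. The operator $T$ is unitary, squares to one, and
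preserves the space of singlets. Each term of $Q_2$ contains three
oscillators contracted with the structure constants, which are invariant
under $\theta$. Hence $TQ_2=-Q_2T$.

If $Q$ is any hermitian operator on the singlets of momentum $K$ which
anticommutes with $T$, then $T$ exchanges its eigenvalues $\lambda$ and
$-\lambda$. Only the kernel contributes to the trace of $T$ over these
singlets:
\begin{equation}
I_G(K)\equiv{\rm Tr}\,T={\rm Tr}_{\ker Q}\,T .
\label{index}
\end{equation}
Let $n_\pm$ be the numbers of massless states with $T=\pm1$. The choice
$Q=Q_2$ gives $I_G(K)=n_+-n_-$.

The kernel of $Q_2$ is not the cohomology of $D$, because $D^2\ne0$ by
eq.(\ref{D3}). However, eq.(\ref{index}) allows us to replace $D$ by a
nilpotent operator. We define
\begin{equation}
\varphi(z)=\sum_{n\ge1}\frac{a_n}{\sqrt n}\,z^{n-1},\qquad
c(z)=\sum_{n\ge1}\frac{b_n}{n}\,z^n ,
\label{fields}
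\end{equation}
and an odd derivation $\delta$ by the graded brackets
\begin{equation}
\delta\varphi=-[c,\varphi],\qquad \delta c=-\tfrac12[c,c].
\label{delta}
\end{equation}
It conserves $K$, anticommutes with $T$, and satisfies $\delta^2=0$ by the
Jacobi identity. The singlet polynomials in the modes of $\varphi$ and $c$,
with the differential $\delta$, form the standard complex for the
relative Lie algebra cohomology $H^*(\g[z],\g;{\rm Sym}\,\g[z]^*)$.
Here $\g$ is complexified, and duals are taken degree by degree in $z$.

Theorem B of ref.\cite{FGT} states that this cohomology is the free graded
commutative algebra generated by the following cocycles: the coefficients
of $z^j$, $j\ge0$, in
\begin{equation}
\Phi_i\bigl(\varphi(z),\ldots,\varphi(z)\bigr)
\quad\mbox{and}\quad
\Phi_i\bigl(c'(z),\varphi(z),\ldots,\varphi(z)\bigr),\qquad i=1,\ldots,r.
\label{generators}
\end{equation}
By eq.(\ref{fields}), both coefficients of $z^j$ carry momentum $d_i+j$.
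The first is bosonic and the second fermionic.

The invariant polynomials $\Phi_i(-\theta X)$ and $\Phi_i(X)$ agree on the
Cartan subalgebra, and hence everywhere. So $T$ fixes each generator
(\ref{generators}) and each product of them, and acts as the identity on
the cohomology. We now take $Q=-i(\delta-\delta^\dagger)$ in
eq.(\ref{index}). Its kernel is the orthogonal complement of
${\rm im}\,\delta$ in $\ker\delta$, which is isomorphic to the cohomology
with the same action of $T$. It follows that $I_G(K)$ is the dimension
of the cohomology at momentum $K$:
\begin{equation}
\sum_{K\ge0}I_G(K)\,q^K=\prod_{i=1}^r\ \prod_{k\ge d_i}\frac{1+q^k}{1-q^k}.
\label{product}
\end{equation}

\section{Results for Mass Spectra}

We begin with the single trace spectrum at $N=\infty$. Since $\hat M^2$ is
hermitian, eq.(\ref{variance}) shows that for every set $\Lambda$ in
eq.(\ref{Lambda}) there is an eigenvalue $M^2$ with
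\begin{equation}
\Bigl|M^2-\sum_{n\in\Lambda}\mu_n\Bigr|
\le\frac19\Bigl(\sum_{n\in\Lambda}\mu_n^2\Bigr)^{1/2}.
\label{levels}
\end{equation}
The relative error is at most
$\frac19(\max_{n\in\Lambda}\mu_n/M_\Lambda^2)^{1/2}$. It never exceeds $1/9$,
and it tends to zero when the mass is shared among many modes.

The smallest resolutions provide a check. For $\Lambda=\{1,K-1\}$,
eqs.(\ref{MLambda}) and (\ref{exactvar}) give
\begin{equation}
M_\Lambda^2=9K\sin^2\frac\pi K,\qquad
\frac{\sigma_\Lambda^2}{M_\Lambda^4}
=\frac1{162}\Bigl(1-\frac4K\sin^2\frac{2\pi}K\Bigr).
\label{two}
\end{equation}
The variance vanishes for $K=3$ and $K=4$. We obtain the exact eigenvalues
$81/4$ and $18$, which are the lowest nonzero eigenvalues found at these
resolutions in ref.\cite{MSS}.

Let $M^2_{\rm gap}$ be the smallest nonzero eigenvalue at a general $K$.
An expectation value alone does not bound it, because a trial state may
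overlap with massless states. We use instead the operator inequality
$\hat M^4\ge M^2_{\rm gap}\hat M^2$. In the state (\ref{two}) it gives
$M^2_{\rm gap}\le M_\Lambda^2+\sigma_\Lambda^2/M_\Lambda^2$.
Thus {\it for every $K\ge3$,}
\begin{equation}
M^2_{\rm gap}\le9K\sin^2\frac\pi K
\left[1+\frac1{162}\Bigl(1-\frac4K\sin^2\frac{2\pi}K\Bigr)\right]
<\frac{163}{162}\,\frac{9\pi^2}{K}.
\label{gap}
\end{equation}
The gap closes at least as fast as $1/K$, and the accumulation point
discussed in ref.\cite{ALP} is at zero mass.

Transposition reverses the sign of $\tr[ba^iba^j]$, so the state
(\ref{two}) has $T=-1$. If no massless single trace has $T=-1$, the
variational principle removes the square bracket from eq.(\ref{gap}).
The remaining coefficient is $9\pi^2\simeq88.83$, while the three fits of
ref.\cite{HHPST} give $88.84$, $88.81$ and $88.85$. We therefore expect
that $KM^2_{\rm gap}\to9\pi^2$, but we have not proved a lower bound.

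We turn to the density of states. Suppose that $d$ orthonormal states
satisfy $\|(\hat M^2-M^2)v_i\|\le\Delta$. Let $\Pi$ be the projector on the
eigenvalues within $2\Delta$ of $M^2$. Then $\|(1-\Pi)v_i\|^2\le1/4$, and
\begin{equation}
{\rm Tr}\,\Pi\ge\sum_{i=1}^d\langle v_i|\Pi|v_i\rangle\ge\frac34\,d .
\label{window}
\end{equation}
For the states of sect.~3 we have
\begin{equation}
\bigl\|(\hat M^2-M^2)|\Lambda\rangle\bigr\|^2
=(M_\Lambda^2-M^2)^2+\sigma_\Lambda^2 .
\label{residual}
\end{equation}
It remains to count the sets $\Lambda$ for which this is small, which is
done in Appendix B. The result is as follows.
{\it There is a constant $C$ with the following property. Let $K$ and $M^2$
vary so that $KM^2\to\infty$ and $M^2/K^2\to0$. Then the number ${\cal N}$ of
single trace states with mass squared within $CM^2(KM^2)^{-1/6}$ of $M^2$
satisfies}
\begin{equation}
\log{\cal N}\ge\bigl(\gamma-o(1)\bigr)(KM^2)^{1/3},\qquad
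\gamma=\Bigl(\frac{3\eta^2}{2\pi}\Bigr)^{1/3}\simeq0.654,
\label{density}
\end{equation}
{\it where $\eta=\sum_{k\ge1}(-1)^{k-1}k^{-3/2}$.}

In particular this applies to any fixed $M^2>0$, which therefore lies
within $O(K^{-1/6})$ of an eigenvalue. Zero is an eigenvalue for every $K$,
as the empty set $\Lambda$ shows, and no eigenvalue is negative.
We conclude that
\begin{equation}
\lim_{K\to\infty}{\rm spec}\,\hat M^2=[0,\infty),
\label{limit}
\end{equation}
in the sense that these and no other numbers are limits of eigenvalues.

Moreover, the number of states in any fixed interval of masses, however
light or narrow, outgrows every power of $K$. The accumulated number of
states thus has no finite limit at any mass, even after the massless
states are removed. The exponent in eq.(\ref{density}) grows only as
$K^{1/3}$, so this does not conflict with the slow variation seen at small
$K$ in refs.\cite{MSS,HPPS}.

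These statements concern the spectra of the discretized theory, with
$N\to\infty$ taken first. In our trial states all momentum fractions are
$1/K$. The argument does not decide which individual levels tend to
normalizable continuum states. It gives no upper bound on ${\cal N}$, and
so does not determine the normalized distribution fitted in
ref.\cite{HPPS}.

Finally we consider the massless states at finite $N$. By sect.~4,
{\it for every compact simple gauge group and every $K\ge1$, the number of
exactly massless singlets is}
\begin{equation}
n_++n_-=I_G(K)+2n_-\ge I_G(K),
\label{massless}
\end{equation}
{\it with $I_G(K)$ given by eq.(\ref{product}).} Half of them are bosons.
Expanding the product, we find the following values of $I_G(K)$.
\begin{center}
\begin{tabular}{l|ccccccc}
$K$ & 2&3&4&5&6&7&8\\ \hline
$SU(2)$ & 2&2&4&6&10&14&22\\
$SU(3)$ & 2&4&6&12&22&36&62\\
$SU(N)$, $N\ge K$ & 2&4&8&16&32&60&114
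\end{tabular}
\end{center}
For $SU(N)$ the product counts the states of a free gas with $\min(k,N)-1$
bosons and as many fermions at each momentum $k$. At large $N$ this is the
number $k-1$ observed in ref.\cite{MSS}. The whole effect of the trace
relations on the index is to stop this number at the rank.

For $q=e^{-\beta}$ and $\beta\to0$, the logarithm of the product
(\ref{product}) is asymptotic to $r\pi^2/(4\beta)$. The Tauberian theorem
of Hardy and Ramanujan \cite{HR} says that if $I(k)\ge0$ and
$\log\sum_kI(k)e^{-\beta k}\sim A/\beta$, then
$\log\sum_{k\le K}I(k)\sim2\sqrt{AK}$. In addition, multiplication by a
bosonic generator of momentum $K-k$ shows that $I_G(k)\le I_G(K)$ for
$k\le K-2$. Hence
\begin{equation}
\log I_G(K)\sim\pi\sqrt{rK}\qquad(K\to\infty).
\end{equation}
This is the growth of $r$ free bosons and $r$ free Majorana fermions, one
pair for each flat direction of the scalar field. The same theorem bounds
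the logarithm of the dimension of the whole Fock space by
$(\pi+o(1))\sqrt{K\dim G}$. The logarithm of the number of massless states
is therefore exactly of order $\sqrt K$. The count $2^{K-1}$ quoted in
ref.\cite{ALP} agrees with the last row of the table for $K\le6$, but it
cannot persist to large $K$ at fixed $N$.

In Appendix C we place $Q_2$ in a one parameter family of supercharges
with the same algebra. Equality holds in eq.(\ref{massless}) for all but
finitely many members of the family, so the bound cannot be improved by
using this algebra alone. We have not proved that $n_-=0$ for the
Yang-Mills supercharge itself.

\appendix
\section*{Appendix A. Square of the Splitting Operator}
\setcounter{section}{1}\setcounter{equation}{0}

Here we derive eq.(\ref{D3}). For $k=3$, eqs.(\ref{Da}) and (\ref{Db}) read
\begin{align}
Da_3&=\frac1{\sqrt3}(ab_2-b_2a)+\frac5{2\sqrt6}(a_2b-ba_2),\\
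Db_3&=-\frac1{6\sqrt2}(aa_2-a_2a)-\frac76(bb_2+b_2b).
\end{align}
The graded Leibniz rule and eq.(\ref{D2}) give
\begin{align}
D(ab_2-b_2a)&=-\tfrac32(abb-bba),\nonumber\\
D(a_2b-ba_2)&=(Da_2)b+b(Da_2)=\tfrac3{2\sqrt2}(abb-bba),\nonumber\\
D(aa_2-a_2a)&=\tfrac3{2\sqrt2}(aab-2aba+baa),\nonumber\\
D(bb_2+b_2b)&=-b(Db_2)+(Db_2)b=0 .
\end{align}
The coefficient in $D^2a_3$ is therefore
$-\frac{\sqrt3}2+\frac{5\sqrt3}8=\frac{\sqrt3}8$, and that in $D^2b_3$ is
$-\frac1{6\sqrt2}\cdot\frac3{2\sqrt2}=-\frac18$.

\section*{Appendix B. Counting of Free Fermion States}
\setcounter{section}{2}\setcounter{equation}{0}

Here we prove eq.(\ref{density}). We choose a random set $R$ of integers
$1\le n<K/2$. Each $n$ is included independently with probability
$p_n=1/(1+e^{n^2/\ell^2})$, where $\ell$ will be fixed below. We define
\begin{equation}
E=\sum_{n\in R}\mu_n,\qquad F=\sum_{n\in R}\mu_n^2,\qquad
P=\sum_{n\in R}n .
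\end{equation}
The probability of a given set $R$ is $e^{-Y}$, where
\begin{equation}
Y=\sum_{1\le n<K/2}\log\bigl(1+e^{-n^2/\ell^2}\bigr)
+\sum_{n\in R}\frac{n^2}{\ell^2}.
\end{equation}

Let $\ell\to\infty$ and $\ell/K\to0$. We have $\mu_n\le9\pi^2n^2/(2K)$, and
the ratio of the two sides tends to one when $n/\ell$ is bounded. The mean
values, denoted by bars, are then Riemann sums with Gaussian tails.
Expansion in powers of $e^{-t^2}$ gives
\begin{equation}
\int_0^\infty\log(1+e^{-t^2})\,dt=\frac{\sqrt\pi}2\,\eta,\qquad
\int_0^\infty\frac{t^2\,dt}{1+e^{t^2}}=\frac{\sqrt\pi}4\,\eta ,
\end{equation}
and we obtain
\begin{equation}
\bar E\sim\frac{9\pi^{5/2}\eta}{8}\,\frac{\ell^3}K,\qquad
\bar Y\sim\frac{3\sqrt\pi\,\eta}4\,\ell,\qquad
\bar F=O\Bigl(\frac{\ell^5}{K^2}\Bigr),\qquad \bar P=O(\ell^2).
\label{means}
\end{equation}
By independence, ${\rm Var}\,E\le\bar F$ and
${\rm Var}\,Y\le\sum_n(n/\ell)^4p_n=O(\ell)$.

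Since $\bar E$ is continuous in $\ell$, eq.(\ref{means}) allows us to choose
$\ell$ so that $\bar E=M^2/2$ exactly, with
\begin{equation}
\ell^3\sim\frac{4KM^2}{9\pi^{5/2}\eta}.
\label{ell}
\end{equation}
The assumptions $KM^2\to\infty$ and $M^2/K^2\to0$ are just the conditions
$\ell\to\infty$ and $\ell/K\to0$. We call $R$ good if
\begin{equation}
\bigl|E-\tfrac12M^2\bigr|\le\sqrt{8\bar F},\qquad F\le8\bar F,\qquad
P\le8\bar P,\qquad Y\ge\bar Y-\sqrt{8\,{\rm Var}\,Y}.
\end{equation}
By the inequalities of Chebyshev and Markov, each condition fails with
probability at most $1/8$. The good sets thus have total probability at
least $1/2$. Each of them has probability at most
$\exp[-\bar Y+O(\sqrt\ell)]$, so there are at least
$\exp[\bar Y-O(\sqrt\ell)]$ good sets. On them the integer $P$ takes only
$O(\ell^2)$ values. Hence there is a family ${\cal R}$ of good sets with a
common value of $P$ and with
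\begin{equation}
\log|{\cal R}|\ge\bar Y-O(\sqrt\ell).
\end{equation}

For any $R,R'\in{\cal R}$ we put $\Lambda=R\cup\{K-n:n\in R'\}$. The two parts
are disjoint, and the sum of all elements is a multiple of $K$. We obtain
in this way $|{\cal R}|^2$ orthonormal states of the form (\ref{Lambda}).
Using $\mu_{K-n}=\mu_n$ and eqs.(\ref{variance}) and (\ref{residual}), we
find for each of them
\begin{equation}
\bigl\|(\hat M^2-M^2)|\Lambda\rangle\bigr\|^2
\le32\bar F+\frac{16}{81}\bar F\le33\bar F\equiv\Delta^2 .
\end{equation}
Eqs.(\ref{means}) and (\ref{ell}) give
\begin{equation}
\Delta=O\bigl(M^2(KM^2)^{-1/6}\bigr),\qquad
2\bar Y\sim\frac{3\sqrt\pi\,\eta}2\,\ell
\sim\Bigl(\frac{3\eta^2}{2\pi}\Bigr)^{1/3}(KM^2)^{1/3},
\end{equation}
with an absolute constant in the first estimate. Eq.(\ref{density}) now
follows from eq.(\ref{window}) with $d=|{\cal R}|^2$.

\section*{Appendix C. Deformation of Supercharge}
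\setcounter{section}{3}\setcounter{equation}{0}

We first show that $\delta$ anticommutes with $s$. Eqs.(\ref{s}) and
(\ref{fields}) give $s\,c=-z\varphi$, so that
\begin{equation}
\{s,\delta\}\,c=-\tfrac12\,s[c,c]-z\,\delta\varphi
=-z[c,\varphi]+z[c,\varphi]=0 .
\end{equation}
The derivation $\{s,\delta\}$ commutes with $s$, because $s^2=-K$ commutes
with $\delta$. It therefore annihilates $z\varphi=-s\,c$ as well, and
vanishes identically. Since $s^\dagger=-s$, we also have
$\{s,\delta^\dagger\}=0$.

For real $t$ we define
\begin{equation}
Q(t)=-i\bigl[(1-t)(\delta-\delta^\dagger)+t(D-D^\dagger)\bigr].
\end{equation}
This operator is hermitian and gauge invariant, conserves $K$, and
anticommutes with $Q_1$ and $T$. At $t=1$ it is proportional to $Q_2$.
By eq.(\ref{index}), its kernel on the singlets of momentum $K$ has
dimension at least $I_G(K)$, and sect.~4 shows that equality holds at $t=0$.
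A nonvanishing minor of $Q(0)$ of maximal size extends to a nonzero
polynomial in $t$. Away from the finitely many zeros of this polynomial,
the kernel has dimension exactly $I_G(K)$.

\end{document}
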